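\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SSpin}{\mathbf{Spin}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathrm G}
\newcommand{\HH}{\mathrm H}
\newcommand{\bG}{\overline{\mathrm G}}
\newcommand{\bK}{\overline K}
\newcommand{\D}{\mathscr D}
\newcommand{\bs}{\backslash}
\newcommand{\prism}[1]{\xymatrix{*={\bullet}\ar@{-}[r]^5&*={\bullet}\ar@{-}[r]&
 *={\bullet}\ar@{-}[r]&*={\bullet}\ar@{-}[r]&*={\bullet}\ar@{-}[r]^{#1}&
 *={\bullet}\ar@{--}[r]&*={\bullet}}}

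\begin{document}
\title[Small compact arithmetic hyperbolic $5$-orbifolds]{Square classes and the
three smallest compact arithmetic hyperbolic $5$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An orientable hyperbolic $5$-orbifold of finite volume is the quotient of
$\Hy^5$ by a lattice in $\Isom^+(\Hy^5)$, the group of orientation-preserving
isometries. Belolipetsky and Emery \cite{BelEme} found the smallest one that is
compact and arithmetic, and Emery and Kellerhals \cite{EmeKel} found the next
two. To describe them, put $k_0=\Q(\sqrt5)$ and $\omega=\frac{1+\sqrt5}{2}$, and
consider for $i=0,2$ the quadratic form
\begin{align}
 f_i(x)&=-\beta_ix_0^2+x_1^2+\dots+x_5^2,
 \qquad \beta_0=3+2\sqrt5,\quad \beta_2=\omega .
\end{align}
Let $\Lambda_i$ be a principal arithmetic subgroup of $\G_i=\SSpin(f_i)$ whose
parahoric subgroups are all special (see \S\ref{sec:constr}), and let $\Gamma_i$
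be its normalizer in $\Spin(1,5)$. Set $\Gamma_1=\Lambda_0$. We write
$\Gamma_i'\subset\Isom^+(\Hy^5)$ for the images of these three groups, and $V_i$
for their hyperbolic covolumes.

The purpose of this article is to give a simpler proof of the main theorem of
\cite{EmeKel}, which we obtain in the following form.

\begin{theorem}\label{thm:vol}
 We have $V_0<V_1<V_2<0.0042$. Every cocompact arithmetic lattice in
 $\Isom^+(\Hy^5)$ of covolume at most $0.0045$ is conjugate in $\Isom(\Hy^5)$ to
 $\Gamma_0'$, $\Gamma_1'$ or $\Gamma_2'$.
\end{theorem}

We also reprove the geometric description of these lattices. Let $P_0$ and $P_2$
be Makarov's compact Coxeter prisms \cite{Mak68}, with diagrams
\begin{align}
 P_0&:\quad\prism{}\\
 P_2&:\quad\prism{4}
\end{align}
Let $P_1$ be the union of $P_0$ and its mirror image in the facet given by the
last node. Write $\Delta_i$ for the reflection group of $P_i$, and $\Delta_i^+$
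for its orientation-preserving subgroup.

\begin{theorem}[\cite{EmeKel}]\label{thm:Cox}
 The groups $\Delta_i^+$ and $\Gamma_i'$ are conjugate in $\Isom(\Hy^5)$ for
 $i=0,1,2$.
\end{theorem}

An arithmetic lattice comes with a totally real field $k$ and a quadratic
extension $\ell/k$. Prasad's formula \cite{Pra89} gives the covolume of a
principal arithmetic subgroup, and the difficulty is to control the index of that
subgroup in its normalizer. In \cite{BelEme,EmeKel} the index is expressed through
$\ell^\times$ modulo fourth powers, so that the units and the class number of
$\ell$ enter every estimate. The proof in \cite{EmeKel} builds on
\cite[\S\S3--7]{BelEme}, enumerates by computer the relevant quadratic extensions
of nineteen fields together with their class numbers, and then treats two
surviving extensions separately. Theorem~\ref{thm:Cox} is deduced there from
Schl\"afli's formula by numerical integration.

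Here we pass from the spinor group to the adjoint group in two steps of degree
two. The obstructions to lifting an element are then a multiplier and a spinor
norm, and both are totally positive square classes of $k$. This bounds the index
in terms of the narrow class number of $k$, with a factor $2$ for each prime
ramified in $\ell$ (Proposition~\ref{prop:index}). The bound is attained by
$\Gamma_0$ and $\Gamma_2$, and the same two invariants prove their uniqueness. No
unit group or class number of any $\ell$ is needed, and no computer search. For
Theorem~\ref{thm:Cox} a convexity estimate in the Klein model is enough. All
numerical inequalities below can be checked on a pocket calculator. The argument
also covers two points left open in \cite{EmeKel}; see \S\ref{sec:rmks}.

No result of \cite{BelEme} or \cite{EmeKel} is assumed, but the general plan is
theirs: a volume formula is combined with the description of maximal lattices
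\cite{BorPra89} and with discriminant bounds. This plan goes back to Chinburg and
Friedman \cite{ChiFri86}; see \cite{Bel14} for a survey. Square classes of $k$
bound the index in Belolipetsky's work on even dimensions \cite{Bel04}, where the
center has order two. The use of spinor norms with strong approximation is that of
Eichler and Kneser's theory of spinor genera (see \cite{OMe}), and applying
Odlyzko's bounds to a Hilbert class field is a classical device (see
\cite{Odl90}).

\section{Normalizers of principal arithmetic subgroups}\label{sec:norm}

Let $k\subset\R$ be a totally real field of degree $d$, discriminant $\D_k$, class
number $h$ and narrow class number $h^+$. We allow $k=\Q$. A simply connected
$k$-group $\G$ is \emph{admissible} if $\G(\R)\cong\Spin(1,5)$ and
$\G(k_v)\cong\Spin(6)$ at the other infinite places. Its adjoint group $\bG$
satisfies $\bG(\R)\cong\Isom^+(\Hy^5)$. The arithmetic lattices are the subgroups
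commensurable with the image of the integral points of such a $\G$. They are
cocompact exactly when $\G$ is $k$-anisotropic.

Let $\ell$ be the quadratic extension of $k$ over which $\G$ becomes an inner
form, with $\ell=k\times k$ if $\G$ is inner. We say that $\G$ and its lattices are
\emph{associated with} $\ell/k$. For $\G=\SSpin(f)$ we have
$\ell=k[x]/(x^2+\det f)$. Since $\Spin(1,5)$ is inner and $\Spin(6)$ is outer,
$\ell$ has two real and $d-1$ complex places. Let $R$ be the set of finite places
of $k$ that ramify in $\ell$, and let $N=\prod_{v\in R}N_v$ be the norm of the
relative discriminant. Here $N_v$ is a power of the order $q_v$ of the residue
field, and $N_v\ge q_v^2$ if $v$ is dyadic. We put
\begin{align}\label{eq:rho}
 \rho&=\prod_{v\in R}\frac{N_v^{5/2}}{2}.
\end{align}
As $N_v\ge3$, we have $\rho>7$ if $R\ne\emptyset$, and $\rho>27$ if $N\ge5$.

A collection $K=(K_v)$ of parahoric subgroups $K_v\subset\G(k_v)$, indexed by the
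finite places, is \emph{coherent} if its product is open in the finite adelic
group. The group $\bG(k)$ acts on coherent collections by conjugation, and we set
\[
 \Lambda_K=\G(k)\cap\prod_vK_v,\qquad \Gamma_K'=\{g\in\bG(k)\mid g\cdot K=K\}.
\]
One calls $\Lambda_K$ a \emph{principal} arithmetic subgroup; let $\Lambda_K'$ be
its image in $\bG(k)$. By \cite[Prop.~1.2 and 1.4]{BorPra89}, $\Gamma_K'$ is the
normalizer of $\Lambda_K$ in $\Isom^+(\Hy^5)$, and every arithmetic lattice coming
from $\G$ lies in some $\Gamma_K'$. Call a finite place $v$ \emph{good} if $\G$ is
quasisplit over $k_v$ and $K_v$ is special. Let $T$ be the finite set of the
remaining finite places.

We will use two standard facts.
\begin{itemize}
 \item[(A)] \emph{If $|T|\le1$, then $\G=\SSpin(f)$ for a quadratic form $f$ over
 $k$.} Indeed, $\G$ is the spinor group of a uniquely determined central simple
 algebra of degree $6$ with orthogonal involution \cite[Thm.~26.15]{KMRT}. This
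 algebra splits at the infinite places and at the good places, and a nontrivial
 Brauer class is ramified at two places at least.
 \item[(B)] \emph{Two coherent collections that are conjugate under $\G(k_v)$ at
 every finite $v$ are conjugate under $\G(k)$.} They agree at almost all places,
 so this is strong approximation.
\end{itemize}

The center of $\G$ is a form of $\mu_4$. Let $\HH=\G/\mu_2$. Both $\G\to\HH$ and
$\HH\to\bG$ have kernel $\mu_2$, so for each field $F\supset k$ there are exact
sequences
\begin{align}
 \G(F)\to\HH(F)\xrightarrow{\ \theta\ }F^\times/F^{\times2},\qquad
 \HH(F)\to\bG(F)\xrightarrow{\ m\ }F^\times/F^{\times2}.
\end{align}
If $\G=\SSpin(f)$ over $F$, then $\HH=\SO(f)$ and $\theta$ is the spinor norm,
while $\bG(F)$ is the group of proper similitudes of $f$ modulo scalars and $m$ is
the multiplier. Let $K_v^{\HH}$ and $\bK_v$ be the stabilizers of $K_v$ in
$\HH(k_v)$ and $\bG(k_v)$, and let $\ell_v=\ell\otimes_kk_v$.

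\begin{prop}\label{prop:local}
 Let $v$ be a good place.
 \begin{enumerate}
  \item $\bG(k_v)$ is transitive on the special parahoric subgroups of $\G(k_v)$.
  \item $m(\bG(k_v))$ consists of the classes of norms from $\ell_v^\times$, and
  $m(\bK_v)$ consists of those among them that have even valuation.
  \item $\theta(K_v^{\HH})$ consists of all square classes if $v\in R$, and of all
  square classes of even valuation if $v\notin R$.
 \end{enumerate}
\end{prop}

\begin{proof}
 Over $k_v$ the group $\G$ is the spinor group of the form
 $x_1x_1'+x_2x_2'+z\bar z$ on $k_v^4\oplus\ell_v$. For $a_1,a_2\in k_v^\times$ and
 $y\in\ell_v^\times$, the map
 \[
  t(a_1,a_2,y):(x_j,x_j',z)\longmapsto(a_jx_j,\;y\bar y\,a_j^{-1}x_j',\;yz)
 \]
 is a proper similitude with multiplier $y\bar y$. Modulo scalars, these maps are
 the $k_v$-points of a maximal torus in a Borel subgroup of $\bG$. The simple
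 roots identify this group of points with $k_v^\times\times\ell_v^\times$, by
 $t\mapsto(a_1/a_2,\,a_2/y)$. A special vertex of the corresponding apartment is
 the intersection of one wall for each simple root. The values of the simple roots
 can be prescribed independently, so the torus is transitive on these vertices.
 Since every vertex is $\G(k_v)$-conjugate to one in this apartment, (1) follows,
 and we may assume that the vertex of $K_v$ lies there.

 By the Iwasawa decomposition \cite[3.3.2]{Tits79}, $K_v$ is transitive on the
 Borel $k_v$-subgroups. Hence each $g$ in $\bG(k_v)$ or $\HH(k_v)$ is a product
 $\kappa tu$, where $\kappa$ comes from $K_v$, $t$ is in the torus, and $u$ is in
 the unipotent radical of the Borel subgroup. Both $\kappa$ and $u$ lift to
 $\G(k_v)$, so $m(g)=m(t)$, respectively $\theta(g)=\theta(t)$. If $g$ stabilizes
 $K_v$, then $tu$ lies in a compact subgroup of the Borel subgroup, and so $t$
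 lies in the maximal compact subgroup of the torus. That subgroup is represented
 by the $t(a_1,a_2,y)$ with $a_1,a_2,y$ units. Conversely, it fixes the apartment
 pointwise and so stabilizes $K_v$.

 This proves (2), because a norm has even valuation exactly when it is a square
 times the norm of a unit. In $\HH(k_v)$ we have $y\bar y=1$, so $y=w/\bar w$ for
 some $w\in\ell_v^\times$, and $\theta(t)=a_1a_2w\bar w$. If $v\notin R$ and $y$
 is a unit, then $w\bar w$ has even valuation. If $v\in R$, we may also take for
 $w$ a uniformizer. This proves (3).
\end{proof}

By (1), $K_v$ is hyperspecial at each good place outside $R$. Prasad's formula
\cite[Thm.~3.7]{Pra89} now reads
\begin{align}\label{eq:Prasad}
 \vol(\Lambda_K'\bs\Hy^5)&=2\pi^3\,C^d\,\D_k^{15/2}N^{5/2}\prod_ve_v,
 \qquad C=\frac{12}{(2\pi)^9}.
\end{align}
The factor $2\pi^3$ converts Prasad's measure, in which $\Spin(6)$ has volume one,
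to hyperbolic volume: the unit $5$-sphere has volume $\pi^3$, and $\Lambda_K$
contains the center $\{\pm1\}$ of $\Spin(1,5)$. The local factor is
$e_v=q_v^{(\dim M_v+n_v)/2}/|M_v(\mathbb F_{q_v})|$, where $M_v$ is the reductive
quotient attached to $K_v$, and $n_v=10$ if $v\in R$ and $n_v=15$ otherwise. At a
good place $e_v$ is the Euler factor of $\zeta_k(2)L_{\ell/k}(3)\zeta_k(4)$, where
$L_{\ell/k}=\zeta_\ell/\zeta_k$; in particular $e_v>1$. For $v\in T$,
\cite[Prop.~2.10]{Pra89} gives
\begin{align}\label{eq:bad}
 e_v&\ge\frac{q_v^{r_v+1}}{q_v+1}\ge\frac23\,q_v^{r_v}.
\end{align}
Here $r_v$ is the rank of $\G$ over the maximal unramified extension of $k_v$,
which is $2$ if $v\in R$ and $3$ otherwise.

\begin{prop}\label{prop:index}
 We have $[\Gamma_K':\Lambda_K']\le(h^+)^2\,2^{|T|+|T\cup R|}$. Consequently
 \begin{align}\label{eq:main}
  \vol(\Gamma_K'\bs\Hy^5)&\ge c_k\,\rho\prod_{v\in T}\frac{q_v^2}{3},
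  \qquad\text{where}\quad c_k=\frac{2\pi^3C^d\,\D_k^{15/2}}{(h^+)^2}.
 \end{align}
\end{prop}

\begin{proof}
 For a finite set $\Sigma$ of finite places, let $S(\Sigma)$ be the group of
 totally positive square classes of $k$ with even valuation outside $\Sigma$. Send
 $a\in S(\emptyset)$ to the ideal class of $\mathfrak a$, where
 $(a)=\mathfrak a^2$. The kernel is the group of totally positive units modulo
 squares, which has order $h^+/h$. Hence $|S(\emptyset)|\le h^+$ and
 $|S(\Sigma)|\le2^{|\Sigma|}h^+$.

 A real form of signature $(5,1)$ or $(6,0)$ has only positive multipliers. So
 $m(\Gamma_K')\subset S(T)$, by Proposition~\ref{prop:local}(2). An element
 $g\in\Gamma_K'$ with $m(g)=1$ has two lifts to $\HH(k)$, and exactly one of them,
 say $\tilde g$, lies in $\SO(1,5)^\circ$. Then $\theta(\tilde g)$ is totally
 positive, and $g\mapsto\theta(\tilde g)$ is a homomorphism to $S(T\cup R)$ by
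 Proposition~\ref{prop:local}(3). If $\theta(\tilde g)=1$, then $g$ lifts to
 $\G(k)$. The lift belongs to $\Lambda_K$, because each $K_v$ is its own
 normalizer in $\G(k_v)$. Thus the index is at most $|S(T)|\cdot|S(T\cup R)|$.

 Now divide \eqref{eq:Prasad} by
 $(h^+)^2\,2^{|R|}\,2^{|T\cap R|}\,4^{|T\smallsetminus R|}$. A place $v\in T$
 contributes $e_v/2$ if $v\in R$ and $e_v/4$ otherwise. By \eqref{eq:bad} this is
 at least $q_v^2/3$.
\end{proof}

\section{Construction and properties of $\Gamma_0$ and $\Gamma_2$}
\label{sec:constr}

In this section $k=k_0$ and $i\in\{0,2\}$. Here $h^+=1$: every ideal has a totally
positive generator, and every totally positive unit is a square. The group $\G_i$
is admissible and anisotropic, and it is associated with
$\ell_i=k_0(\sqrt{\beta_i})$. The number $\beta_0=1+4\omega$ has norm $-11$ and is
congruent to $1$ modulo $4$, so $N=11$ for $\ell_0$. The relative discriminant of
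$\ell_2$ divides $4$ and is nontrivial because $h^+=1$. As $2$ is inert in $k_0$,
this gives $N=16$ for $\ell_2$. In both cases $|R|=1$.

Write $f_i=\varphi\perp\langle1,-\beta_i\rangle$, with
$\varphi=\langle1,1,1,1\rangle$. The Hamilton quaternions over $k_0$ are ramified
at both infinite places and split at the odd places. By reciprocity they split at
the unique dyadic place too. So $\varphi$ is hyperbolic at every finite place. The
Hasse--Minkowski theorem then gives
\begin{align}\label{eq:phi}
 a\varphi&\cong\varphi\quad\text{for every totally positive }a\in k_0 .
\end{align}
In particular $\varphi$ represents $a$. Composing the reflections in two vectors
of values $1$ and $a$, we see that
\begin{align}\label{eq:theta}
 \theta(\HH(k_0))\text{ contains every totally positive square class.}
\end{align}
Moreover $f_i$ has Witt index at least $2$ at each finite place, so $\G_i$ is
quasisplit there. We can therefore choose a coherent collection $K$ with
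$T=\emptyset$. The groups of the introduction are $\Lambda_i=\Lambda_K$ and
$\Gamma_i'=\Gamma_K'$.

\begin{prop}\label{prop:covol}
 The index of $\Lambda_K'$ in $\Gamma_i'$ is two. Thus $V_1=2V_0$, and for $i=0,2$
 \begin{align}\label{eq:Vi}
  V_i&=c_{k_0}\,\rho\,E_i=\frac{9\cdot5^{15/2}N^{5/2}}{2^{14}\pi^{15}}\,E_i,
  \qquad E_i=\zeta_{k_0}(2)L_{\ell_i/k_0}(3)\zeta_{k_0}(4).
 \end{align}
 We have $1.118<E_i<1.218$, and
 \begin{align}\label{eq:num}
  0.0015<V_0<0.0017,\qquad 0.0038<V_2<0.0042 .
 \end{align}
\end{prop}

\begin{proof}
 The index is at most two by Proposition~\ref{prop:index}. Let $b$ be a totally
 positive generator of the prime in $R$, and choose $g\in\HH(k_0)$ with
 $\theta(g)=b$. By Proposition~\ref{prop:local}(3) we have
 $b\in\theta(K_v^{\HH})$ for every $v$, so $g\cdot K_v$ is $\G_i(k_v)$-conjugate
 to $K_v$. By (B), after multiplying $g$ by an element from $\G_i(k_0)$ we have
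 $g\cdot K=K$. Neither $\theta(g)=b$ nor $\theta(-g)=-\beta_ib$ is a square, so
 the image of $g$ in $\Gamma_i'$ is not in $\Lambda_K'$. The index is therefore
 two, and \eqref{eq:Prasad} gives \eqref{eq:Vi}.

 Since $q_v\ge4$ for all $v$, a comparison of Euler factors gives
 \[
  |\log L_{\ell_i/k_0}(3)|\le\tfrac14\log\zeta_{k_0}(2),\qquad
  0\le\log\zeta_{k_0}(4)\le\tfrac1{16}\log\zeta_{k_0}(2).
 \]
 The classical value $\zeta_{k_0}(2)=2\pi^4/(75\sqrt5)=1.16167\ldots$ now yields
 the bounds on $E_i$. Finally $V_0/E_0=0.0013437\ldots$ and
 $V_2/E_2=0.0034288\ldots$
\end{proof}

The next statement shows in particular that the conjugacy class of $\Gamma_i'$ is
independent of the choice of $K$.

\begin{prop}\label{prop:uniq}
 An arithmetic lattice in $\Isom^+(\Hy^5)$ that is associated with $\ell_i/k_0$
 and has covolume at most $4V_i$ is conjugate in $\Isom(\Hy^5)$ to a subgroup of
 $\Gamma_i'$.
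\end{prop}

\begin{proof}
 The lattice lies in $\Gamma_J'$ for a coherent collection $J$ in some admissible
 group $\G$. All places are good for $J$, since otherwise \eqref{eq:main} would
 give a covolume of at least $\frac{16}{3}V_i/E_i>4V_i$. By (A) we have
 $\G=\SSpin(f)$, and $f$ has Witt index at least $2$ at each finite place. Scale
 $f$ so that its signatures are those of $f_i$. Then $f$ contains $\varphi$ over
 every completion, hence over $k_0$. Comparing determinants, we get
 $f\cong\varphi\perp a\langle1,-\beta_i\rangle$, where $a$ is any nonzero value of
 the binary complement. We may take $a$ totally positive, and then $f\cong af_i$
 by \eqref{eq:phi}. Every automorphism of the Lie group $\Isom^+(\Hy^5)$ is
 conjugation by an isometry, so we may assume that $\G=\G_i$.

 It remains to move $J$ to $K$ by an element of $\bG(k_0)$. By
 Proposition~\ref{prop:local}(1) we can write $J_v=g_v\cdot K_v$ with
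 $g_v\in\bG(k_v)$. At each stage we take $g_v=1$ wherever $J_v=K_v$, which is
 almost everywhere.

 Choose a totally positive $a$ with $v(a)\equiv v(m(g_v))\bmod 2$ for all finite
 $v$. By Proposition~\ref{prop:local}(2), $v(a)$ is even at the inert places. So
 $a$ is a local norm from $\ell_i$ at every place except perhaps the one in $R$.
 By Hilbert reciprocity and the Hasse norm theorem, $a$ is a global norm, and
 hence a multiplier of $\langle1,-\beta_i\rangle$. By \eqref{eq:phi} it is the
 multiplier of a similitude $g$ of $f_i$, which we make proper by composing it
 with a reflection if necessary. Replace $J$ by $g^{-1}\cdot J$. Now every
 $m(g_v)$ has even valuation. By Proposition~\ref{prop:local}(2) we can multiply
 $g_v$ on the right by an element of $\bK_v$ so that $m(g_v)=1$. Thus we may take
 $g_v\in\HH(k_v)$.

 Next choose a totally positive $b$ with $v(b)\equiv v(\theta(g_v))\bmod2$ for all
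 finite $v$. By \eqref{eq:theta}, $b=\theta(g')$ for some $g'\in\HH(k_0)$. Replace
 $J$ by $g'^{-1}\cdot J$. Now every $\theta(g_v)$ has even valuation, and by
 Proposition~\ref{prop:local}(3) we may take $g_v\in\G(k_v)$. We conclude by (B).
\end{proof}

\section{Proof of Theorem \ref{thm:vol}}\label{sec:proof-1}

The inequalities in the theorem follow from Proposition~\ref{prop:covol}. For the
classification we need to identify the extension $\ell/k$.

\begin{prop}\label{prop:fields}
 A cocompact arithmetic lattice in $\Isom^+(\Hy^5)$ of covolume at most $0.0045$
 is associated with $\ell_0/k_0$ or with $\ell_2/k_0$.
\end{prop}

Granting this, Proposition~\ref{prop:uniq} shows that such a lattice is conjugate
to a subgroup of $\Gamma_0'$ or $\Gamma_2'$. Both $3V_0$ and $2V_2$ exceed
$0.0045$. So this subgroup is $\Gamma_0'$, or $\Gamma_2'$, or has index two in
$\Gamma_0'$. In the last case it equals $\Gamma_1'$ by
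Proposition~\ref{prop:two} below, whose proof is independent of the present
section. This proves Theorem~\ref{thm:vol}.

The proof of Proposition~\ref{prop:fields} uses the following classical facts on
number fields; see \cite{Mar82,Odl90}, \cite[Table~1]{Voi08} and the tables in
\cite{PohZas}.
\begin{itemize}
 \item[(C)] (Odlyzko.) A totally real field of degree $n$ has root discriminant
 greater than $6.52$ if $n\ge5$, and greater than $10$ if $n\ge8$.
 \item[(D)] There are two totally real cubic fields of discriminant less than
 $148$, of discriminants $49$ and $81$. There is one totally real quartic field of
 discriminant less than $1125$, of discriminant $725$. These three fields have
 narrow class number one. A quartic field with exactly one complex place has
 discriminant at least $275$ in absolute value.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
 We may assume that the lattice is some $\Gamma_K'$. Let $V\le0.0045$ be its
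 covolume.

 \emph{Step 1: $k\ne\Q$.} Suppose that $k=\Q$, so that $c_k>4.8\cdot10^{-5}$. An
 indefinite rational form in six variables is isotropic, while $\G$ is
 anisotropic. Hence $|T|\ge2$ by (A). If $\ell$ is a field, it is real quadratic,
 so $N\ge5$. Then \eqref{eq:main} gives
 $V>c_k\cdot27\cdot\frac43\cdot3>0.005$.

 Otherwise $\G=\SL_1(D)$ for a division algebra $D$ of degree $4$. The local
 invariants of $D$ sum to zero and one of them has order $4$, so at least two of
 them have order $4$. At such a prime $p$ the group $M_p$ is a torus of dimension
 $3$ with $(p^4-1)/(p-1)$ points, whence $e_p>p^5(p-1)$. Keeping the two factors
 $e_p/4$ in the proof of \eqref{eq:main}, we get $V>c_k\cdot8\cdot121>0.04$. Both
 cases contradict $V\le0.0045$.

 \emph{Step 2: reduction to eight fields.} Now $d\ge2$. Let $\delta=\D_k^{1/d}$.
 Since $C^{-1}<6.52^{15/2}$, we have
 \begin{align}\label{eq:rough}
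  V\ge c_k&>\frac{62}{(h^+)^2}\left(\frac{\delta}{6.52}\right)^{15d/2}.
 \end{align}
 Every ideal class contains an integral ideal of norm at most Minkowski's bound
 $M=d!\,d^{-d}\delta^{d/2}$. So $h\le M^2\zeta_k(2)\le M^2\zeta(2)^d$. Using
 $d!\le e\sqrt d\,(d/e)^d$, we obtain
 \[
  h^+\le2^{d-1}h<4d\,(0.45\,\delta)^d .
 \]
 If $\delta\ge10$, then \eqref{eq:rough} gives
 \[
  V>\frac{62}{16d^2}\left(\frac{10^{11/2}}{0.45^2\cdot6.52^{15/2}}\right)^d
  >\frac{62\cdot1.2^d}{16d^2}>0.03,
 \]
 because $1.2^d\ge\binom d2/25\ge d^2/100$. Hence $\delta<10$.

 The Hilbert class field of $k$ is totally real, of degree $dh$ and root
 discriminant $\delta$. So $dh\le7$ by (C), and $h^+\le2^{d-1}h\le64$. As
 $62/64^2>0.0045$, inequality \eqref{eq:rough} forces $\delta<6.52$. Applying (C)
 again gives $dh\le4$. Thus $d=2,3$ or $4$, with $h^+\le4,4$ or $8$ respectively,
 and \eqref{eq:rough} gives $\D_k<18$, $120$ or $900$. By (D), $k$ is one of the
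 following fields.
 \[
 \begin{array}{c|cccccccc}
  \D_k&5&8&12&13&17&49&81&725\\ \hline
  h^+&1&1&2&1&1&1&1&1\\
  10^3c_k>&0.0066&0.22&1.1&8&60&0.14&6&60
 \end{array}
 \]

 \emph{Step 3: $k=k_0$.} The condition $c_k\le0.0045$ leaves $\D_k=5,8,12,49$. The
 narrow Hilbert class field of $k$ is then $k$ itself or the totally complex field
 $\Q(\sqrt3,\sqrt{-1})$. It does not contain $\ell$, so $R\ne\emptyset$. If
 $\D_k=12$, we use $\rho>7$. If $\D_k=49$, the primes $2,3,5$ are inert in $k$, so
 $\rho\ge7^{5/2}/2>64$. If $\D_k=8$, then $64N\ge275$ by (D), so $\rho>27$. In all
 three cases $c_k\rho>0.005$. Hence $k=k_0$.

 \emph{Step 4: $\ell=\ell_0$ or $\ell_2$.} From the table, $\rho<682$. In $k_0$
 every $N_v$ is at least $5$, so two ramified places would give
 $\rho\ge5^5/4>682$. Thus $|R|=1$ and $N<18$. Also $25N\ge275$ by (D). Since $13$
 and $17$ are inert in $k_0$, it follows that $N=11$ or $N=16$.

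 Write $\ell=k_0(\sqrt\beta)$ with $\beta\in\Z[\omega]$ squarefree. Then $\beta$
 is positive and its conjugate is negative, so the ideal $(\beta)$ determines
 $\ell$. Every prime divisor of $\beta$ ramifies, and $2\mid\beta$ would give
 $N\ge64$. So either $\beta$ is a unit and $\ell=\ell_2$, or $N=11$ and we can
 take $\beta=2\sqrt5\pm3$. The product of these two numbers is $11$, and
 $k_0(\sqrt{11})/k_0$ is ramified at $2$, whereas $\ell_0/k_0$ is not. Hence the
 minus sign gives an extension ramified at $2$, and $N=11$ forces $\ell=\ell_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Cox}}\label{sec:proof-2}

By Proposition~\ref{prop:uniq} we only need the volumes of the prisms up to a
factor of two. The arithmeticity in the next statement is a known instance of
Vinberg's criterion \cite{Vinb67}. We verify it in order to read off $\ell$.

\begin{prop}\label{prop:prisms}
 For $i=0,2$, the lattice $\Delta_i^+$ is arithmetic and associated with
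 $\ell_i/k_0$. Moreover $\vol(P_0)<0.0011$ and $\vol(P_2)<0.0038$.
\end{prop}

\begin{proof}
 Number the facets $1,\dots,7$ along the diagram, and let $u_1,\dots,u_7$ be their
 outer normals in Minkowski space, scaled so that $\langle u_j,u_j\rangle=2$. Put
 $c=\langle u_5,u_6\rangle^2$, so that $c=1$ for $P_0$ and $c=2$ for $P_2$. The
 leading principal minors of the Gram matrix are
 \[
  d_j=j+1-(j-1)\omega\quad(1\le j\le5),\qquad d_6=2d_5-cd_4=-(c+4\omega)d_4 .
 \]
 Note that $d_4=\omega^{-4}$.

 We use the Klein model, with coordinates $(x,y)\in\R^4\times\R$. A hyperplane
 through the origin is orthogonal to another hyperplane in the hyperbolic sense
 exactly when it is so in the Euclidean sense. Place facet $7$ in $\{y=0\}$, with
 the common vertex of facets $1,2,3,4,7$ at the origin. Then facets $1,\dots,5$
 are vertical and facet $6$ is horizontal. So
 \[
  P_i=B\times[0,\tau],
 \]
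 where $B$ is the simplex $[5,3,3,3]$. Let $p_j$ be the vertex of $B$ opposite
 facet $5-j$, so that $p_0=0$. The right angles of $B$ are Euclidean ones, so the
 edges $p_0p_1,\dots,p_3p_4$ are mutually orthogonal.

 Put $b_j=1-|p_j|^2=\cosh^{-2}\operatorname{dist}(p_0,p_j)$. In terms of the
 cofactors $A_{rs}$ of the Gram matrix of $u_1,\dots,u_5$, this equals
 $A_{55}A_{nn}/A_{n5}^2$ with $n=5-j$. Hence $b_0=1$ and
 \begin{align*}
  b_1&=2d_4/d_3=0.381966\ldots,& b_2&=3d_4/d_2=0.316718\ldots,\\
  b_3&=4d_4/d_1=0.291796\ldots,& b_4&=5d_4/\omega^2=0.278640\ldots
 \end{align*}
 The Euclidean volume of $B$ is therefore
 \[
  |B|=\frac1{24}\prod_{j=1}^4\sqrt{b_{j-1}-b_j}<1.52\cdot10^{-4}.
 \]
 Facet $5$ lies at Euclidean distance $|p_1|=\omega^{-1/2}$ from the origin. Its
 angle with facet $6$ gives
 \[
  \frac c4=\frac{|p_1|^2}{1-|p_1|^2}\cdot\frac{\tau^2}{1-\tau^2},
  \qquad\text{that is,}\qquad \tau^{-2}=1+\frac{4\omega}{c}.
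 \]
 So $\tau^{-2}=\beta_0$ for $P_0$, and $\tau^{-2}=\omega^2\beta_2$ for $P_2$.

 The number $\langle u_6,u_7\rangle^2=4/(1-\tau^2)=4+c/\omega$ lies in
 $\Z[\omega]$. Hence the vectors $u_1,\dots,u_5$, $\sqrt c\,u_6$ and
 $\sqrt c\,\langle u_6,u_7\rangle u_7$ have their inner products in $\Z[\omega]$,
 and their $\Z[\omega]$-span is invariant under $\Delta_i$. This span is a lattice
 in the quadratic space over $k_0$ with the first six vectors as a basis. The
 determinant of that space is $cd_6=-c^2d_4\tau^{-2}$, which is $-\beta_i$ times a
 square. The Galois conjugates of $d_1,\dots,d_6$ are positive, so the conjugate
 space is definite. This proves the first assertion.

 The hyperbolic volume element is $(1-|x|^2-y^2)^{-3}\,dx\,dy$. View $B$ as the
 cone from the origin over the tetrahedron $p_1p_2p_3p_4$. Then $\vol(P_i)$ is
 $|B|$ times the mean over this tetrahedron of
 \[
  \psi(p)=\int_0^\tau\!\!\int_0^1\frac{4t^3\,dt\,dy}{(1-t^2|p|^2-y^2)^3}
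  =\int_0^\tau\frac{dy}{(1-y^2)(1-|p|^2-y^2)^2}.
 \]
 The function $\psi$ is convex, so its mean is at most the average of its values
 at the four vertices. For $j\ge1$ and $0\le y\le\tau$ we have $1-y^2>b_j$, and
 thus $(1-y^2)^{-1}\le1+y^2/b_j$. Therefore
 \[
  \psi(p_j)\le\int_0^\tau\frac{b_j+y^2}{b_j(b_j-y^2)^2}\,dy
  =\frac{\tau}{b_j(b_j-\tau^2)},
 \]
 and we arrive at
 \begin{align}
  \vol(P_i)&\le\frac{|B|\,\tau}{4}\sum_{j=1}^4\frac1{b_j(b_j-\tau^2)}.
 \end{align}
 For $P_0$ we have $\tau<0.366$, and the sum is less than $75$. For $P_2$ we have
 $\tau<0.486$, and the sum is less than $203$. The stated bounds follow.
\end{proof}

Let $i=0$ or $2$. By Proposition~\ref{prop:prisms} and \eqref{eq:num}, the
covolume $2\vol(P_i)$ of $\Delta_i^+$ is less than $2V_i$.
Proposition~\ref{prop:uniq} shows that $\Delta_i^+$ is conjugate to a subgroup of
$\Gamma_i'$, and this subgroup has index one. The group $\Delta_1^+$ has index two
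in $\Delta_0^+$, so the following proposition completes the proofs of both
theorems.

\begin{prop}\label{prop:two}
 The only subgroup of index two in $\Gamma_0'$ is $\Gamma_1'$.
\end{prop}

\begin{proof}
 We have just seen that $\Gamma_0'\cong\Delta_0^+$. Let $s_j$ be the reflection in
 facet $j$ of $P_0$. The group $\Delta_0^+$ is generated by the six products
 $s_js_{j+1}$, and the first five of them have odd order. So it has at most one
 nontrivial homomorphism to $\Z/2\Z$. By Proposition~\ref{prop:covol}, $\Gamma_1'$
 does have index two.
\end{proof}

\section{Remarks on the earlier proof}\label{sec:rmks}

Two parts of the argument have no counterpart in \cite{EmeKel}. The first is
Step~1 in the proof of Proposition~\ref{prop:fields}. In \cite{BelEme,EmeKel},
cocompactness is taken to imply $k\ne\Q$. This is correct for groups of quadratic
forms, but not for all admissible groups. For example, let $D$ be the division
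algebra over $\Q$ with invariants $\frac14$, $\frac14$, $\frac12$ at $2$, $3$,
$\infty$. Then $\SL_1(D)$ is anisotropic, and its group of real points is
$\Spin(1,5)$. Step~1 shows that cocompact lattices defined over $\Q$ are too large
to affect the theorem.

The second is Proposition~\ref{prop:two}. Since $2V_0<V_2$, every subgroup of
index two in $\Gamma_0'$ falls within the range of Theorem~\ref{thm:vol}. A
classification of maximal lattices does not say how many such subgroups there are.
This is why the prism $P_0$ enters our proof of Theorem~\ref{thm:vol}. The prism
$P_2$ is needed only for Theorem~\ref{thm:Cox}.

\begin{thebibliography}{99}

\bibitem{Bel04} M.~Belolipetsky, \emph{On volumes of arithmetic quotients of
$\mathrm{SO}(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004),
749--770.

\bibitem{Bel14} M.~Belolipetsky, \emph{Hyperbolic orbifolds of small volume},
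Proceedings of the ICM (Seoul, 2014); arXiv:1402.5394.

\bibitem{BelEme} M.~Belolipetsky and V.~Emery, \emph{On volumes of arithmetic
quotients of $\mathrm{PO}(n,1)^\circ$, $n$ odd}, Proc. Lond. Math. Soc. (3)
\textbf{105} (2012), 541--570; arXiv:1001.4670.

\bibitem{BorPra89} A.~Borel and G.~Prasad, \emph{Finiteness theorems for discrete
subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES
\textbf{69} (1989), 119--171.

\bibitem{ChiFri86} T.~Chinburg and E.~Friedman, \emph{The smallest arithmetic
hyperbolic three-orbifold}, Invent. Math. \textbf{86} (1986), 507--527.

\bibitem{EmeKel} V.~Emery and R.~Kellerhals, \emph{The three smallest compact
arithmetic hyperbolic $5$-orbifolds}, Algebr. Geom. Topol. \textbf{13} (2013),
817--829. Our comments refer to the version arXiv:1205.2984.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book
of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

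\bibitem{Mak68} V.~S.~Makarov, \emph{The Fedorov groups of four-dimensional and
five-dimensional Lobachevsky space} (Russian), Studies in General Algebra, No.~1,
Kishinev, 1968, 120--129.

\bibitem{Mar82} J.~Martinet, \emph{Petits discriminants des corps de nombres},
Journ\'ees Arithm\'etiques 1980, London Math. Soc. Lecture Note Ser. 56, 1982,
151--193.

\bibitem{Odl90} A.~M.~Odlyzko, \emph{Bounds for discriminants and related
estimates for class numbers, regulators and zeros of zeta functions: a survey of
recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{OMe} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer,
1963.

\bibitem{PohZas} M.~Pohst and H.~Zassenhaus, \emph{Algorithmic algebraic number
theory}, Cambridge University Press, 1989.

\bibitem{Pra89} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of
semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 91--117.

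\bibitem{Tits79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos.
Pure Math. 33, Part 1, 1979, 29--69.

\bibitem{Vinb67} E.~B.~Vinberg, \emph{Discrete groups generated by reflections in
Lobachevsky spaces}, Math. USSR-Sb. \textbf{1} (1967), 429--444.

\bibitem{Voi08} J.~Voight, \emph{Enumeration of totally real number fields of
bounded root discriminant}, Algorithmic number theory (ANTS VIII), Lecture Notes
in Comput. Sci. 5011, Springer, 2008, 268--281; arXiv:0802.0194.

\end{thebibliography}

\end{document}
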